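\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\No}{\mathbf{No}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\At}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\cc}{\mathbin{\frown}}
\newcommand{\pl}{{\oplus}}
\newcommand{\mi}{{\ominus}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\supp}{\operatorname{supp}}

\title{The hyperexponential equivalence classes of surreal numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

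Gonshor \cite{Gon} equipped Conway's field $\No$ with an exponential and a logarithm. Van den Dries and Ehrlich \cite{DE} proved that the numbers of length less than an epsilon number form a subfield closed under both. Kuhlmann and Matusinski \cite{KM} parametrized the simplest representatives of the exponential equivalence classes by a map $\kappa$, and computed its sign sequences. Since then, Bagayoko and van der Hoeven \cite{BH} have constructed a \textbf{hyperexponential} $E_{\omega^\mu}$, with inverse $L_{\omega^\mu}$, for every ordinal $\mu$. Here $E_1=\exp$, and $E_\omega$ was obtained jointly with Mantova. The exponential equivalence is thus the first of a transfinite sequence of relations $\sim_\mu$, where $\sim_\mu$ is generated by the maps $E_{\omega^\nu}$ with $\nu<\mu$.

In this paper, we extend the formula of \cite{KM} to all these relations. Let $\kappa^\mu$ parametrize the simplest representatives for $\sim_\mu$, and let $\varphi_\mu$ be the $\mu$th Veblen function. Theorem \ref{thm:kappa} gives the following rule, for every $\mu\geq1$.
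\begin{quote}\itshape
To obtain $\kappa^\mu_a$, write $\omega$ pluses and then read the signs of $a$ in order. If $\tau$ pluses have been written so far, a minus of $a$ contributes $\tau^2\omega^{1+\mu}$ minuses, and a plus of $a$ contributes as many pluses as the least value of $\varphi_\mu$ above $\tau$.
\end{quote}

It was conjectured in \cite{KM} that the iterated logarithms and exponentials of the numbers $\kappa_a$ exhaust the log-atomic numbers. Berarducci and Mantova \cite{BM} showed that they do not, and Bagayoko \cite{Bag} computed the sign sequences of all log-atomic numbers. His formula, which concerns $\mu=1$, is the closest earlier result. We obtain the sign sequences of the atomic numbers of every higher strength. We borrow from \cite{Bag} the idea of describing them as fixed points of a map preserving simplicity.

Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:kappa} introduces the maps $\kappa^\mu$. In Section \ref{sec:sign}, we prove the rule above, and compute the sign sequence of $E_{\omega^\mu}(y)$ for all positive purely infinite $y$ (Theorem \ref{thm:E}). Section \ref{sec:atomic} treats the atomic numbers (Theorem \ref{thm:atomic}).

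For arbitrary $y$, we do not give the sign sequence of $E_{\omega^\mu}(y)$. In Section \ref{sec:length}, however, we determine its exact maximal length as a function of the length of $y$ (Theorem \ref{thm:max}). It follows that, for $\mu\geq1$ and $\theta>\omega$, the numbers of length less than $\theta$ are closed under $E_{\omega^\mu}$ if and only if $\varphi_\mu(\theta)=\theta$ (Theorem \ref{thm:closed}). Veblen functions were used by Berenbeim \cite{Ber} to give sufficient conditions for closure under genetic functions.

\section{Preliminaries on surreal numbers.}\label{sec:prelim}

\subsection{Sign sequences.}

A surreal number $a$ is a sequence of signs $\pl,\mi$ of ordinal \textbf{length} $l(a)$, and $a^+$ is the order type of its pluses. We write $a\leq_s b$ if $a$ is an initial segment of $b$, and $a\cc b$ for the concatenation. The constant sequences of length $\xi$ are $\xi\pl$ (the ordinal $\xi$) and $\xi\mi$. The sequence $\rho*a$ is obtained by repeating each sign of $a$ exactly $\rho$ times. Sums, products and powers of ordinals are Cantor's.

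The \textbf{cone} $a\cc\No$ is convex. Every nonempty convex class has a \textbf{simplest} element, which is an initial segment of all the others. We write $a=\langle a^L\mid a^R\rangle$ for the canonical cut, and $\No(\theta)$ for the set of numbers of length less than $\theta$. A cut whose options lie in $\No(\theta)$ has length at most $\theta$.

Let $\UU=\omega\pl\cc\No$ be the class of positive infinite numbers. Let $\PP\subseteq\UU$ be the class of positive \textbf{purely infinite} numbers, whose normal forms involve only infinite monomials. The symbols $\prec$ and $\asymp$ compare Archimedean classes. We use the following facts from \cite[Chapters 5 and 10]{Gon}; see also \cite{Sub}.
\begin{description}
\item[(G1)] We have $\omega^0=\pl$ and $(\omega^z)^+=\omega^{z^+}$. Appending a sign to $z$ appends $\omega^{z^++1}$ copies of it to $\omega^z$, and the $\omega$-map commutes with unions of nonempty $<_s$-chains. Also $l(z)\leq l(\omega^z)\leq\omega^{l(z)}$.
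\item[(G2)] An initial part of the normal form of $x$ is an initial segment of $x$. We have $\PP=\{\omega*z:z>0\}$, and $(\omega*z)+f=(\omega*z)\cc f$ for all $z$ and all finite $f$.
\item[(G3)] If all $a_i$ are positive, then $\exp(\sum\omega^{a_i}r_i)=\omega^{\sum\omega^{g(a_i)}r_i}$. Here $g:\No_{>0}\to\No$ is the increasing bijection with inverse
\[h(b)=\langle 0,\ h(b^L)\mid h(b^R),\ \omega^b/2^n\rangle.\]
\end{description}

\begin{defn}
The \textbf{address} of $x$ in a class $\XX\ni x$ is the sequence of those signs of $x$ which immediately follow an initial segment belonging to $\XX$. We call $\XX$ a \textbf{tree} if, for all $x\leq y$ in $\XX$, some element of $\XX\cap[x,y]$ is an initial segment of all the others. An \textbf{embedding} of a tree is a strictly increasing map $F$ into $\No$ such that $x\leq_s y$ implies $F(x)\leq_s F(y)$.
\end{defn}

The class $\No$ is a tree. So are convex subclasses of trees, and images of embeddings.

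\begin{lem}\label{lem:tree}
Distinct elements of a tree $\XX$ have distinct addresses. If $F$ is an embedding of $\XX$, then $F(x)\leq_sF(y)$ implies $x\leq_sy$, and the address of $F(x)$ in $F(\XX)$ is that of $x$ in $\XX$. In particular, an embedding of $\No$ is determined by its image.
\end{lem}

\begin{proof}
Let $z$ be the simplest element of $\XX$ between $x$ and $y$, endpoints included. If $x\neq y$, their addresses extend that of $z$ and differ at the next place, where one of them may end. If $F(x)\leq_sF(y)$, then $F(x)\leq_sF(z)$ by convexity of cones. Also $F(z)\leq_sF(x)$, so $x=z\leq_sy$. Addresses are determined by $<$ and $<_s$, which gives the rest.
\end{proof}

Let $d$ be an infinite ordinal. The address $u^\circ$ of $u$ in the open interval $(d\mi,0)$ is obtained by deleting the first sign of $u$ and, if $u$ begins with $d$ minuses, also the plus which follows them. Hence
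\begin{equation}\label{eq:address}
(d\mi\cc v)^\circ=d\mi\cc v\quad\text{if $v$ begins with infinitely many pluses.}
\end{equation}

\subsection{Veblen functions.}

Let $\varphi_0(\xi)=\omega^\xi$. For $\mu\geq1$, the function $\varphi_\mu$ enumerates the common fixed points of the $\varphi_\nu$ with $\nu<\mu$. Its values are epsilon numbers, and $\varphi_\mu(0)\geq\mu$. Let $C_\mu$ be the closed class consisting of $\omega$ and the values of $\varphi_\mu$. For $\tau\in C_\mu$, set
\[p_\mu(\tau)=\min\{\sigma\in C_\mu:\sigma>\tau\},\qquad m_\mu(\tau)=\tau^2\omega^{1+\mu}.\]
Set $\tau^*=0$ if $\tau=\omega$, and $\tau^*=\tau+1$ otherwise.

When $\mu\geq1$ and $\tau\in C_{\mu+1}$ are fixed, we write
\[\tau'=p_{\mu+1}(\tau),\qquad \pi_0=0,\qquad \pi_n=\varphi_\mu^n(\tau^*)\quad(n\geq1).\]
The elements of $C_\mu$ above $\tau$ are the ordinals $\varphi_\mu(\tau^*+\xi)$, and $\tau'$ is the least fixed point of $\varphi_\mu$ above $\tau^*$. Therefore
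\begin{equation}\label{eq:veblen}
\xi<\varphi_\mu(\tau^*+\xi)<\tau'\ \text{ for }\xi<\tau',\qquad
\pi_{n+1}=\varphi_\mu(\tau^*+\pi_n),\qquad \sup_n\pi_n=\tau'.
\end{equation}

\subsection{Hyperlogarithms.}

We quote the following from \cite{BH}, where $\At_\mu$ is denoted by $\mathbf{Mo}_{\omega^\mu}$. In (H2)--(H5), we take $\mu\geq1$ and $\alpha=\omega^\mu$.
\begin{description}
\item[(H1)] For each ordinal $\gamma$, the map $L_\gamma$ is an increasing bijection of $\UU$, with inverse $E_\gamma$. We have $L_0=\mathrm{id}$, $L_1=\log$, and $L_\gamma x\prec L_\beta x$ for $\beta<\gamma$. Moreover,
\[L_{\omega^\nu+\gamma}=L_\gamma\circ L_{\omega^\nu}\quad(\gamma<\omega^{\nu+1}),\qquad L_{\omega^{\nu+1}}\circ L_{\omega^\nu}=L_{\omega^{\nu+1}}-1.\]
\item[(H2)] Let $\At_\mu$ be the class of \textbf{atomic numbers}: those $\fa\in\UU$ such that $L_\gamma\fa$ is a monomial for all $\gamma<\alpha$. Write $x\approx_\mu y$ if $L_\gamma x\asymp L_\gamma y$ for some $\gamma<\alpha$. This is an equivalence relation with convex classes, whose simplest elements form $\At_\mu$. The class $\At_\mu$ is the image of an embedding $\lambda^\mu$ of $\No$.
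\item[(H3)] For $\fa\in\At_\mu$,
\[L_\alpha\fa=\Big\langle n,\ L_\alpha\fa'+\frac1{L_\gamma\fa'}\ \Big|\ L_\alpha\fa''-\frac1{L_\gamma\fa''},\ L_\gamma\fa\Big\rangle.\]
Here $n\in\mathbb N$, $\gamma<\alpha$, and $\fa'<\fa$ and $\fa''>\fa$ range over the initial segments of $\fa$ in $\At_\mu$. This is the symmetric formula stated in \cite[Section 1.2]{BH}.
\item[(H4)] For $y\in\UU$, we have $E_\alpha y\in\At_\mu$ if and only if $\mathfrak m\succ1/L_\gamma E_\alpha y$ for all $\mathfrak m\in\supp y$ and all $\gamma<\alpha$.
\item[(H5)] Logarithmic hyperseries can be evaluated at any element of $\UU$. Evaluation sends the formal hyperlogarithm $\ell_\beta$ to $L_\beta$, and respects infinite sums, products and logarithms. The formal derivation satisfies $\partial\ell_\beta=\prod_{\xi<\beta}\ell_\xi^{-1}$. If $\fa\in\At_\mu$, $\gamma<\alpha$ and $\delta=L_\gamma x-L_\gamma\fa\prec1$, then Taylor's formula holds:
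\[L_\alpha x=\sum_{j\geq0}\frac{(D^j\ell_\alpha)(\fa)}{j!}\,\delta^j,\qquad D=(\partial\ell_\gamma)^{-1}\partial.\]
\end{description}

We put (H5) in the form that we need. Let $x\approx_\mu\fa\in\At_\mu$. Taking two more logarithms in the definition of $\approx_\mu$, we find $\gamma<\alpha$ with $\delta\prec1$. For $\gamma<\beta\leq\alpha$, let $u_\beta=\prod_{\gamma\leq\xi<\beta}\ell_\xi^{-1}$. Then $D\ell_\alpha=u_\alpha$ and $Du_\beta=-u_\beta\sum_{\gamma\leq\xi<\beta}u_{\xi+1}$. The value of $u_\beta$ at $\fa$ is the infinitesimal monomial
\[\fu_\beta=\exp\Big(-\sum_{\gamma\leq\xi<\beta}L_{\xi+1}\fa\Big).\]
Thus
\begin{equation}\label{eq:taylor}
L_\alpha x=L_\alpha\fa+\fu_\alpha\Big(\delta+\sum_{j\geq2}s_j\delta^j\Big),
\end{equation}
where each $s_j$ is supported in the monoid generated by the $\fu_\beta$. As $\fu_\alpha\prec1/L_\gamma\fa$, (H4) and (G2) give
\begin{equation}\label{eq:trunc}
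L_\alpha\fa\leq_sL_\alpha x.
\end{equation}

\section{The kappa maps.}\label{sec:kappa}

From now on $\mu\geq1$, unless stated otherwise. We abbreviate $E_{\omega^\mu}$ and $L_{\omega^\mu}$ to $E$ and $L$.

\begin{defn}
The \textbf{hyperexponential equivalence} and \textbf{comparison} relations on $\UU$ are
\begin{align*}
x\sim_\mu y&\iff L_\gamma x\leq y\leq E_\gamma x\text{ for some }\gamma<\omega^\mu,\\
y\ll_\mu x&\iff y<L_\gamma x\text{ for all }\gamma<\omega^\mu.
\end{align*}
\end{defn}

By (H1), it suffices to consider $\gamma=\omega^\nu n$ with $\nu<\mu$, for which $L_\gamma=L_{\omega^\nu}^n$. So $\sim_\mu$ is an equivalence relation with convex classes $[x]_\mu$, and $y\ll_\mu x$ means $[y]_\mu<[x]_\mu$. We always have $Lx\ll_\mu x$. Let $\KK_\mu$ be the class of simplest elements of the classes. Clearly $\KK_\mu\subseteq\KK_\nu$ for $1\leq\nu\leq\mu$.

Each class has a cofinal and coinitial subset. By \cite[Theorem 6.7 and Proposition 6.8]{Sub}, the recursive formula
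\begin{equation}\label{eq:rec}
\kappa^\mu_a=\langle n,\ E_\gamma\kappa^\mu_{a^L}\mid L_\gamma\kappa^\mu_{a^R}\rangle\qquad(n\in\mathbb N,\ \gamma<\omega^\mu)
\end{equation}
therefore defines an embedding of $\No$ with image $\KK_\mu$. The map $\kappa^1$ is the map $\kappa$ of \cite{KM}.

The next two lemmas are essentially contained in \cite[Proposition 4.36]{Sub} and \cite{BH}. We prove them in the form used here.

\begin{lem}\label{lem:star}
Let $\fa,\fb\in\At_\mu$. If $\fa\leq_s\fb$ and $L\fb\ll_\mu\fa$, then $L\fa\leq_sL\fb$.
\end{lem}

\begin{proof}
In (H3), every option of $L\fa$ is an option of $L\fb$ on the same side, except possibly the right options $L_\gamma\fa$. These exceed $L\fb$ by hypothesis. So $L\fb$ lies in the cut defining $L\fa$.
\end{proof}

\begin{lem}\label{lem:D}
Let $\DD_\mu=L(\KK_\mu)$.
\begin{enumerate}
\item $\KK_\mu\subseteq\At_\mu$, with equality if $\mu$ is a limit.
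\item If $\mu$ is a successor, then $\DD_\mu=\PP$. If $\mu$ is a limit, then $\DD_\mu\supseteq\PP+\mathbb Z$.
\item $\At_{\mu+1}$ is the intersection of the decreasing sequence $(E^j(\KK_\mu))_{j\in\mathbb N}$. In particular, $E(\At_{\mu+1})=\At_{\mu+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $L_\gamma x\asymp L_\gamma y$, then $L_{\gamma+1}x<y$ and $L_{\gamma+1}y<x$. So $\approx_\mu$ refines $\sim_\mu$. By (H1), $x\sim_{\nu+1}y$ holds exactly when $L_{\omega^{\nu+1}}x-L_{\omega^{\nu+1}}y$ is finite. Hence the two relations coincide for limit $\mu$.

(2) By (H4), $E(\PP+\mathbb Z)\subseteq\At_\mu$, which settles the limit case. If $\mu$ is a successor, $L$ maps the $\sim_\mu$-classes onto the classes of $\UU$ modulo finite numbers. Let $k\in\KK_\mu$, and let $y$ be the purely infinite part of $Lk$. Then $Ey\in\At_\mu\cap[k]_\mu$, so $k\leq_sEy$, and Lemma \ref{lem:star} gives $Lk\leq_sy$. By (G2), $Lk=y$.

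(3) By (H1), $x\in\At_{\mu+1}$ if and only if $L^jx\in\At_\mu$ for all $j$. In that case $L^{j+1}x\in\PP\subseteq\DD_\mu$, so $L^jx\in\KK_\mu$. The converse follows from (1). The sequence decreases because $\KK_\mu\subseteq\PP\subseteq\DD_\mu$.
\end{proof}

Set $\rho=\omega$ if $\mu$ is a successor, and $\rho=1$ if $\mu$ is a limit. Lemma \ref{lem:D} and (G2) give:
\begin{description}
\item[(D)] If $k\leq_sy$ are in $\PP$, then $y=k\cc(\rho*z)$ for a unique $z$. The initial segments of $y$ which extend $k$ and lie in $\DD_\mu$ are the numbers $k\cc(\rho*z')$ with $z'\leq_sz$.
\end{description}

\section{Sign sequence formulae for the kappa maps.}\label{sec:sign}

\begin{nota}\label{nota:T}
For $\tau\in C_\mu$, define $T_\tau=T^\mu_\tau:\No\to\No$ by $T_\tau(0)=0$, by taking unions at limit lengths, and by
\[T_\tau(z\cc\pl)=T_\tau(z)\cc p_\mu(\sigma)\pl,\qquad T_\tau(z\cc\mi)=T_\tau(z)\cc m_\mu(\sigma)\mi,\]
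where $\sigma=\tau+T_\tau(z)^+$.
\end{nota}

By induction, $\sigma$ is the element of rank $z^+$ in $\{\beta\in C_\mu:\beta\geq\tau\}$. The map $T_\tau$ is an embedding and, with the same $\sigma$,
\begin{equation}\label{eq:concat}
T_\tau(z\cc v)=T_\tau(z)\cc T_\sigma(v).
\end{equation}

\begin{thm}\label{thm:kappa}
Let $\mu\geq1$ and $a\in\No$. Set $k=\kappa^\mu_a$ and $\tau=k^+$.
\begin{enumerate}
\item $k=\omega\pl\cc T^\mu_\omega(a)$. In particular, $\tau\in C_\mu$.
\item The class $[k]_\mu$ consists of the numbers $k\cc z$ such that $z$ begins neither with $p_\mu(\tau)$ pluses nor with $m_\mu(\tau)$ minuses.
\item For $\gamma<\omega^\mu$, we have $L_\gamma k=k\cc(\tau^2\omega\gamma)\mi$. For $1\leq\nu<\mu$ and $n\geq1$, we have $E_{\omega^\nu}^nk=k\cc\varphi_\nu^n(\tau^*)\pl$.
\end{enumerate}
\end{thm}

The following lemma takes us from one strength to the next.

\begin{lem}\label{lem:rays}
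Assume Theorem \ref{thm:kappa}(1) for $\mu$. Let $k\in\KK_\mu$ be such that $\tau=k^+\in C_{\mu+1}$ and the cone $J=k\cc\No$ is a union of $\sim_{\mu+1}$-classes. Then, for $n\in\mathbb N$ and $\xi<\tau'$,
\[L^nk=k\cc(m_\mu(\tau)n)\mi,\qquad E(k\cc(\rho\xi)\pl)=k\cc\varphi_\mu(\tau^*+\xi)\pl.\]
In particular, $E^nk=k\cc\pi_n\pl$.
\end{lem}

\begin{proof}
The cone $J$ is stable under $E$ and $L$, and is a union of $\sim_\mu$-classes. By \eqref{eq:concat}, $F(z)=k\cc T_\tau(z)$ is an embedding of $\No$ onto $\KK_\mu\cap J$.

We first show that $LF(-n)=F(-n-1)$, by induction on $n$. As $\KK_\mu\subseteq\DD_\mu$, we have $EF(-n-1)=F(z)$ for some $z$. If $n\geq1$, the induction hypothesis gives $z<-n+1$. So in all cases $z$ begins with $n$ minuses. Since $LF(z)=F(-n-1)\ll_\mu F(-n)$, Lemma \ref{lem:star} gives
\[LF(-n)\leq_sF(-n-1).\]
The simplest element of $[LF(-n)]_\mu$ lies in $J$, so it is $F(v)$ for some $v$. It is an initial segment of $LF(-n)$ and is less than $F(-n)$. Hence $v\leq_s-n-1$ and $v<-n$. This forces $v=-n-1$, and so $LF(-n)=F(-n-1)$.

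Now let $y_\xi=k\cc(\rho\xi)\pl$. By (D), these are exactly the elements of $\DD_\mu$ obtained by appending pluses to $k$. Note that
\[F(1+\xi)=k\cc\varphi_\mu(\tau^*+\xi)\pl.\]
We show that $Ey_\xi=F(1+\xi)$, by induction on $\xi<\tau'$. The number $Ey_\xi\in\KK_\mu\cap J$ exceeds $F(0)=k$ and every $F(1+\eta)$ with $\eta<\xi$. Hence $F(1+\xi)\leq_sEy_\xi$.

By \eqref{eq:veblen}, the epsilon number $\varphi_\mu(\tau^*+\xi)$ exceeds $\rho\xi$. So $y_\xi$ is both smaller and strictly simpler than $F(1+\xi)\in\KK_\mu$, which gives $y_\xi\ll_\mu F(1+\xi)$. By Lemma \ref{lem:star}, $LF(1+\xi)\leq_sy_\xi$. As $LF(1+\xi)\in\DD_\mu\cap J$, it equals $y_\eta$ for some $\eta\leq\xi$. The induction hypothesis excludes $\eta<\xi$.

The last assertion follows from \eqref{eq:veblen} and $\rho\pi_n=\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
We prove (1) and (3) by induction on $\mu$.

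The case $\mu=1$ is \cite[Lemma 4.2 and Theorem 4.3(1)]{KM}, which state that
\begin{equation}\label{eq:KM}
k=\omega^{\omega^\iota},\qquad\log^nk=\omega^{\omega^{\iota\cc n\mi}},\qquad\exp k=\omega^{\omega^{\iota\cc\pl}}.
\end{equation}
Here $\iota$ is obtained from $a$ as follows. Each minus becomes $\omega$ minuses. Each plus becomes as many pluses as the least epsilon number above the number of pluses already written. Thus either $\iota^+=0$ and $\tau=\omega$, or $\iota^+=\tau$ is an epsilon number. By (G1), appending a minus to $\iota$ appends $\tau\omega\cdot\omega^{\iota^++1}=\tau^2\omega$ minuses to $k$. Appending $p_1(\tau)$ pluses to $\iota$ appends $p_1(\tau)$ pluses to $k$. This gives (1) and (3). We also record that
\begin{equation}\label{eq:exp}
\exp k=k\cc\tau^\omega\pl\qquad(k\in\KK_1).
\end{equation}

Let $\mu\geq2$. Put $S(a)=\omega\pl\cc T^\mu_\omega(a)$ and
\[J_a=\{x\in\UU:\kappa^\mu_{a^L}\ll_\mu x\ll_\mu\kappa^\mu_{a^R}\text{ for all }a^L,a^R\}.\]
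This is a union of $\sim_\mu$-classes, and its simplest element is $\kappa^\mu_a$ by \eqref{eq:rec}. We show by induction on $l(a)$ that $J_a=S(a)\cc\No$, which implies (1). This is clear for $a=0$. At limit lengths, both sides are the intersections of their earlier values.

Assume it for $a$, so that $k=S(a)$ and $\tau\in C_\mu$. We have
\[J_{a\cc\pl}=\{x\in J_a:x>[k]_\mu\},\qquad J_{a\cc\mi}=\{x\in J_a:x<[k]_\mu\}.\]
It therefore suffices to find a cofinal family in $[k]_\mu$ of numbers $k\cc\xi\pl$, with the $\xi<p_\mu(\tau)$ cofinal in $p_\mu(\tau)$, and a coinitial family of numbers $k\cc\xi\mi$, with the $\xi<m_\mu(\tau)$ cofinal in $m_\mu(\tau)$.

If $\mu=\nu+1$, apply Lemma \ref{lem:rays} at strength $\nu$. The families $E^n_{\omega^\nu}k$ and $L^n_{\omega^\nu}k$ are as required, since $\sup_n\varphi^n_\nu(\tau^*)=p_\mu(\tau)$ and $m_\nu(\tau)\omega=m_\mu(\tau)$. For (3), write $\gamma=\omega^\nu n+\gamma'$ with $\gamma'<\omega^\nu$. The number $L^n_{\omega^\nu}k$ lies in $\KK_\nu$ and has $\tau$ pluses, so (3) at strength $\nu$ computes $L_{\gamma'}L^n_{\omega^\nu}k$. The formulae for the smaller hyperexponentials hold because $k\in\KK_\nu$.

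If $\mu$ is a limit, then (3) is inherited from the smaller strengths. We take the families $E^n_{\omega^\nu}k$ and $L_\gamma k$. Here $\sup_{\nu<\mu}p_{\nu+1}(\tau)=p_\mu(\tau)$, since this supremum lies in every closed class $C_\nu$ with $1\leq\nu<\mu$, and hence in $C_\mu$.

It remains to deduce (2). By (1), the cone of any element of $\KK_\mu$ contains, on each side of each of its points, infinitely many elements of $\KK_\mu$. So it is a union of $\sim_\mu$-classes. Hence the simplest element of $[x]_\mu$ is the longest initial segment of $x$ lying in $\KK_\mu$. Together with (1), this is (2).
\end{proof}

\begin{ex}
The map $\kappa^\mu$ sends the ordinals onto $C_\mu$, and
\[\kappa^\mu_1=E_{\omega^\mu}(\omega)=\varphi_\mu(0),\qquad\kappa^\mu_{-1}=L_{\omega^\mu}(\omega)=\omega\pl\cc\omega^{3+\mu}\mi.\]
\end{ex}

The proof shows that Lemma \ref{lem:rays} applies to every $k\in\KK_{\mu+1}$.

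\begin{nota}\label{nota:k}
For $k\in\KK_{\mu+1}$, $\tau=k^+$ and $n\in\mathbb Z$, set
\[k_n=E^nk,\qquad I_n=(k_n,k_{n+1}),\qquad W(z)=T^\mu_\tau(\pl\cc z).\]
Let $d$ be the ordinal with $\rho d=m_\mu(\tau)$. Thus $d=\omega^{2+\mu}$ if $\tau=\omega$, and $d=m_\mu(\tau)$ otherwise. All $k_n$ lie in $\KK_\mu$, and for $n\geq0$,
\[k_n=k\cc\pi_n\pl,\qquad k_{-n}=k\cc(\rho dn)\mi,\qquad W(\pi_n)=\pi_{n+1}.\]
\end{nota}

\begin{thm}\label{thm:E}
Let $y\in\PP$, let $k$ be its longest initial segment in $\KK_{\mu+1}$, and write $y=k\cc(\rho*z)$.
\begin{enumerate}
\item If $z\geq0$, then $Ey=k\cc W(z)$.
\item If $z=(dn)\mi$ with $n\geq1$, then $Ey=k_{1-n}$.
\item Otherwise $z=(dn)\mi\cc u$ with $n\in\mathbb N$ and $d\mi<u<0$, and
\[Ey=\begin{cases}k\cc W(\mi\cc u^\circ)&\text{if }n=0,\\ k_{-n}\cc W(u^\circ)&\text{if }n\geq1.\end{cases}\]
\end{enumerate}
\end{thm}

\begin{proof}
We have $y\sim_{\mu+1}k$. The formulae hold if $y$ is some $k_j$, so suppose that $y\in I_j$. For $x,x'\in\KK_\mu\cap I_{j+1}$, we have $Lx'<k_{j+1}\ll_\mu x$. By Lemma \ref{lem:star}, $L$ is an embedding of $\KK_\mu\cap I_{j+1}$ onto $\DD_\mu\cap I_j$. By Lemma \ref{lem:tree}, $Ey$ is the unique element of the first class whose address is that of $y$ in the second. We compute this address using (D).

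If $j\geq0$, it is the address of $z$ in $(\pi_j,\pi_{j+1})$. The map $v\mapsto k\cc W(v)$ embeds this interval onto $\KK_\mu\cap I_{j+1}$, which proves (1).

If $j=-n-1$, the address is $u^\circ$. By Theorem \ref{thm:kappa}(1), $\KK_\mu\cap I_{-n}$ is the image of $\No$ under the embedding $v\mapsto k_{-n}\cc W(v)$ if $n\geq1$, and under $v\mapsto k\cc W(\mi\cc v)$ if $n=0$. This proves (3).
\end{proof}

\section{Sign sequence formulae for the atomic numbers.}\label{sec:atomic}

For limit $\mu$, Lemma \ref{lem:D} gives $\lambda^\mu=\kappa^\mu$. The map $\lambda^1$ is computed in \cite{Bag}. It remains to treat $\lambda^{\mu+1}$ for $\mu\geq1$.

We keep Notation \ref{nota:k}. Set $d_0=d$ and $d_i=m_\mu(\pi_i)d_{i-1}$ for $i\geq1$, and
\[w_0=\pi_1\pl\cc d_1\mi\cc\pi_2\pl\cc d_2\mi\cc\cdots.\]
For a value $\sigma$ of $\varphi_{\mu+1}$, define $V_\sigma$ like $T^{\mu+1}_\sigma$ in Notation \ref{nota:T}, with the function $m_{\mu+1}$ replaced by $\beta\mapsto\beta^\omega$. Set
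\[w(t)=w_0\cc V_{\tau'}(t).\]

For $n\in\mathbb Z$, the interval $(n,n+1)$ is the cone of $n+\frac12$. So every surreal number is uniquely of the form $(\omega*a)\cc n$ or $(\omega*a)\cc(n+\frac12)\cc t$.

\begin{thm}\label{thm:atomic}
Let $\mu\geq1$, $a,t\in\No$, $n\in\mathbb Z$ and $k=\kappa^{\mu+1}_a$. Then
\begin{align*}
\lambda^{\mu+1}\big((\omega*a)\cc n\big)&=k_n,\\
\lambda^{\mu+1}\big((\omega*a)\cc(n+\tfrac12)\cc t\big)&=
\begin{cases}k_n\cc w(t)&\text{if }n\leq0,\\ k\cc W^n(w(t))&\text{if }n\geq0.\end{cases}
\end{align*}
The map $E_{\omega^\mu}$ acts on these numbers by replacing $n$ with $n+1$.
\end{thm}

The proof uses a computation of fixed points.

\begin{lem}\label{lem:fix}
Let $\Psi(z)=W(d\mi\cc z)$. Then $\bigcap_j\Psi^j(\No)=w(\No)$.
\end{lem}

\begin{proof}
The map $\Psi$ is an embedding which commutes with unions of nonempty chains. By \eqref{eq:veblen}, \eqref{eq:concat} and induction,
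\[\Psi^j(0)=\pi_1\pl\cc d_1\mi\cc\cdots\cc\pi_j\pl\cc d_j\mi.\]
So $\Psi(w_0)=w_0$, and every element of the intersection extends $w_0$. As $w_0^+=\tau'$, we have $\Psi(w_0\cc v)=w_0\cc T_{\tau'}(v)$. By Lemma \ref{lem:tree}, $\Psi^j(x)$ extends $w_0$ only if $x$ does. Write $Y_\sigma$ for the intersection of the images of the iterates of $T_\sigma$. It now suffices to prove that $Y_\sigma=V_\sigma(\No)$ for every value $\sigma$ of $\varphi_{\mu+1}$.

Since $\mu<\sigma$, we have $\sigma^2\leq m_\mu(\sigma)\leq\sigma^3$. The successive images of $\mi$ under $T_\sigma$ are $m_\mu(\sigma)^j\mi$, with union $\sigma^\omega\mi$. Those of $\pl$ are $\varphi^j_\mu(\sigma+1)\pl$, with union $p_{\mu+1}(\sigma)\pl$. Both unions are fixed by $T_\sigma$. By \eqref{eq:concat} and induction on $l(t)$, $T_\sigma$ fixes every $V_\sigma(t)$.

Conversely, let $v\in Y_\sigma$. Write $v=V_\sigma(t)\cc v'$ with $t$ as long as possible, and put $\beta=\sigma+V_\sigma(t)^+$. As above, $v'\in Y_\beta$. If $v'\neq0$, then $v'$ extends all the successive images of its first sign under $T_\beta$. So it begins with $\beta^\omega$ minuses or with $p_{\mu+1}(\beta)$ pluses, contrary to the choice of $t$.
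\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic}]
Let $v\in W(\No)$. It begins with $\pi_1$ pluses. Also $\rho*v=v$, because $\omega\sigma=\sigma$ for every epsilon number $\sigma$. Let $n\leq0$. Theorem \ref{thm:E}(3) and \eqref{eq:address} give
\[E(k_{n-1}\cc v)=k_n\cc\Psi(v),\]
where for $n=0$ we also use $1+d=d$. Since $\KK_\mu\cap I_i=k_i\cc W(\No)$ for $i<0$, we obtain
\[E^j(\KK_\mu)\cap I_n=k_n\cc\Psi^j(W(\No))\qquad(j\geq1).\]
As $\Psi(\No)\subseteq W(\No)$, Lemmas \ref{lem:D}(3) and \ref{lem:fix} yield $\At_{\mu+1}\cap I_n=k_n\cc w(\No)$. Moreover $\Psi$ fixes $w(t)$, so $E(k_{n-1}\cc w(t))=k_n\cc w(t)$.

For $n\geq0$, Theorem \ref{thm:E}(1) gives $E^n(k\cc w(t))=k\cc W^n(w(t))$. By Lemma \ref{lem:D}, these numbers form $\At_{\mu+1}\cap I_n$, and all $k_j$ lie in $\At_{\mu+1}$. So the stated formulae define an increasing bijection $\Lambda:\No\to\At_{\mu+1}$, on which $E$ acts as claimed.

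By Lemma \ref{lem:tree}, it remains to check that $z'<_sz$ implies $\Lambda(z')\leq_s\Lambda(z)$. Write $z$ as in the statement. There are three cases.
\begin{itemize}
\item $z'=(\omega*b)\cc j$, where $b\cc s\leq_sa$ for a sign $s$, and the integer $j$ is zero or has sign $s$. By Theorem \ref{thm:kappa}, $\Lambda(z')\leq_s\kappa^{\mu+1}_{b\cc s}\leq_sk\leq_s\Lambda(z)$.
\item $z'=(\omega*a)\cc j$ for an integer $j$. If $j$ lies between $0$ and $n$, then $k_j\leq_sk_n\leq_s\Lambda(z)$. Otherwise $z$ is of the second form, $n\geq0$ and $j=n+1$. Then $W^n(w(t))$ extends $W^n(\pi_1)=\pi_{n+1}$, so $k_j\leq_s\Lambda(z)$.
\item $z'=(\omega*a)\cc(n+\frac12)\cc t'$ with $t'<_st$. Then we use that $w$ and $W$ are embeddings.\qedhere
\end{itemize}
\end{proof}

\section{Lengths of hyperexponentials.}\label{sec:length}

\begin{thm}\label{thm:max}
Let $\mu\geq1$ and $\beta\geq\omega$. Write $\beta=\tau+\xi$, where $\tau$ is the largest element of $C_{\mu+1}$ not exceeding $\beta$. The maximum of $l(E_{\omega^\mu}y)$, over all $y\in\UU$ of length $\beta$, is
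\[M(\beta)=\begin{cases}
E_{\omega^\nu}(\varphi_\mu(\tau^*))&\text{if $\mu=\nu+1$ and $\xi=1$,}\\
\varphi_\mu(\tau^*+(\xi-1))&\text{if $\mu$ is a successor and $2\leq\xi<\omega$,}\\
\varphi_\mu(\tau^*+\xi)&\text{otherwise.}
\end{cases}\]
In particular, $l(E_{\omega^\mu}y)\leq\varphi_\mu(l(y)+1)$ for all $y\in\UU$.
\end{thm}

In the first case, put $\sigma=\varphi_\mu(\tau^*)$. By \eqref{eq:exp} and Theorem \ref{thm:kappa}(3), $M(\beta)$ is the ordinal $\sigma^\omega$ if $\nu=0$, and $\varphi_\nu(\sigma+1)$ otherwise.

We say that $\No(\theta)$ is \textbf{closed} under a map $\UU\to\UU$ if $\UU\cap\No(\theta)$ is stable under it.

\begin{thm}\label{thm:closed}
Let $\mu\geq1$ and $\theta>\omega$.
\begin{enumerate}
\item If $\theta$ is an epsilon number, then $\No(\theta)$ is closed under $L_{\omega^\mu}$ if and only if $\mu<\theta$.
\item $\No(\theta)$ is closed under $E_{\omega^\mu}$ if and only if $\varphi_\mu(\theta)=\theta$.
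\item $\No(\theta)$ is closed under all $E_{\omega^\nu}$ with $\nu<\theta$ if and only if $\varphi_\theta(0)=\theta$. The least such $\theta$ is the Feferman--Sch\"utte ordinal $\Gamma_0$.
\end{enumerate}
\end{thm}

We use the following results of \cite[Chapter 6]{Gon} and \cite[Sections 4 and 5]{DE}. The length of $x+y$ is at most the natural sum of $l(x)$ and $l(y)$. If $\theta$ is an epsilon number, then $\No(\theta)$ is a field closed under $\exp$ and $\log$. A number lies in this field if and only if its support is \textbf{$\theta$-small}: it has reverse order type less than $\theta$, and the lengths of its elements are bounded by an ordinal less than $\theta$.

If $S$ and $S'$ are $\theta$-small, then so is $S\cup S'$, the support of $\sum S+\sum S'$. If moreover $S$ consists of infinitesimals, then the monoid generated by $S$ is $\theta$-small, being the support of $(1-\sum S)^{-1}$.

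\begin{lem}\label{lem:bounded}
Let $\fb\in\At_\mu$.
\begin{enumerate}
\item If $\theta$ is an epsilon number exceeding $\mu$ and $l(\fb)$, then $\sup_{\gamma<\omega^\mu}l(L_\gamma\fb)<\theta$.
\item If $\mu=\nu+1$ and $L_{\omega^\nu}k<\fb<k$ with $k\in\KK_\mu$, then $\fb^+$ is a value of $\varphi_\mu$ exceeding $k^+$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\fb\in\KK_\mu$, then (1) follows from Theorem \ref{thm:kappa}(3). This covers limit $\mu$.

Let $\mu=\nu+1$ with $\nu\geq1$, and put $\beta=l(\fb)$. Theorem \ref{thm:atomic} gives (2). Since $l(W(z))\geq l(z)$, it also shows that every $L^j_{\omega^\nu}\fb$ has length at most $\beta_1=\beta+\beta^2\omega^{1+\mu}+\beta$. These numbers lie in $\KK_\nu$. By Theorem \ref{thm:kappa}(3), all $L_\gamma\fb$ have length at most $\beta_1+\beta_1^2\omega^{1+\mu}<\theta$.

Let $\mu=1$. This is the setting of \cite{Bag}; we derive the part that we need. Applying $\exp$ or $\log$ finitely often, we may assume that $\log k<\fb\leq k$ with $k\in\KK_1$. The case $\fb=k$ is settled, so let $\fb<k$. With $\iota$ as in \eqref{eq:KM}, let $B_j$ be the interval $(\iota\cc(j+1)\mi,\ \iota\cc j\mi)$. By (G3),
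\[\log^j\fb=\omega^{\omega^{b_j}},\qquad b_j=\iota\cc(j+1)\mi\cc\pl\cc t_j\in B_j,\qquad h(b_j)=\omega^{b_{j+1}},\]
where $t_j$ is the address of $b_j$ in $B_j$.

Put $\eta=\omega^{\iota^++1}$ and $x_j=\omega^{\iota\cc j\mi}=\omega^\iota\cc(\eta j)\mi$. By \eqref{eq:KM}, $h(B_j)=(x_{j+2},x_{j+1})$. For $b\in B_j$, this interval lies below all $\omega^b/2^n$. As in Lemma \ref{lem:star}, the recursive formula for $h$ shows that $h$ is an embedding of $B_j$. By (G1),
\[h(b_j)=x_{j+1}\cc\eta\mi\cc v_j,\qquad v_j=\omega^{(\iota^++1)\pl\cc t_{j+1}}.\]
Comparing addresses by means of \eqref{eq:address}, we get $t_j=\eta\mi\cc v_j$.

It follows that $l(t_{j+1})\leq l(t_j)$. So $l(b_j)\leq l(\iota)+\omega+l(t_0)$ for all $j$, and (G1) gives (1). It also follows that $t_j^+=\omega^{\iota^++1+t_{j+1}^+}\geq t_{j+1}^+$. The sequence $(t_j^+)$ is therefore eventually equal to a fixed point of $\zeta\mapsto\omega^{\iota^++1+\zeta}$, and so it is constant. Its value is an epsilon number above $\iota^+$, and equals $\fb^+$ by (G1). This gives (2).
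\end{proof}

\begin{lem}\label{lem:reduce}
Let $\theta>\mu$ be an epsilon number, $\fa\in\At_\mu\cap\No(\theta)$ and $x\approx_\mu\fa$. There is $\gamma<\omega^\mu$ such that $Lx\in\No(\theta)$ if and only if $L_\gamma x\in\No(\theta)$.
\end{lem}

\begin{proof}
Put $\alpha=\omega^\mu<\theta$. We first show that $L\fa\in\No(\theta)$. For $\fb\in\At_\mu$, let $\bar\fb\leq_s\fb$ be the simplest element of $[\fb]_\mu$. The families $(L_\gamma\fb)_{\gamma<\alpha}$ and $(L_\gamma\bar\fb)_{\gamma<\alpha}$ are mutually coinitial, so we may use the latter throughout (H3).

By Theorem \ref{thm:kappa}(3) and (G1), some power $\chi<\theta$ of $\omega$ exceeds the lengths of $L_\gamma k$ and $1/L_\gamma k$ for all $\gamma<\alpha$ and all $k\leq_s\fa$ in $\KK_\mu$. We claim that $l(L\fb)\leq\chi\,l(\fb)$ for all $\fb\leq_s\fa$ in $\At_\mu$. By induction, an option of $L\fb$ coming from $\fb'<_s\fb$ has length less than $\chi\,l(\fb')+\chi\leq\chi\,l(\fb)$. The other options have length less than $\chi$. The claim follows, and $L\fa\in\No(\theta)$.

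Take $\gamma$, $\delta$ and the $\fu_\beta$ as in \eqref{eq:taylor}. By Lemma \ref{lem:bounded}(1), both $L_\gamma\fa$ and $\sum_{\gamma\leq\xi<\alpha}L_{\xi+1}\fa$ lie in $\No(\theta)$. Hence so does $\fu_\alpha$. By (G3), the exponent of $\fu_\beta$ is an initial part of the normal form of the exponent of $\fu_\alpha$. So $\fu_\beta\leq_s\fu_\alpha$, and the set $S$ of all $\fu_\beta$ is $\theta$-small.

It remains to show that $\delta\in\No(\theta)$ if and only if $\varepsilon=\delta+\sum_{j\geq2}s_j\delta^j$ lies in $\No(\theta)$. The support of $\varepsilon$ lies in the monoid generated by $S\cup\supp\delta$, which gives one implication.

For the other, it suffices that $\supp\delta$ lie in the monoid $N$ generated by $S\cup\supp\varepsilon$. Suppose not, and let $\mathfrak m$ be the largest element of $\supp\delta$ outside $N$. From $\delta=\varepsilon-\sum s_j\delta^j$, we see that $\mathfrak m$ is a product of elements of $S$ and of at least two elements of $\supp\delta$. All factors are infinitesimal, so each exceeds $\mathfrak m$. Hence each lies in $N$, a contradiction.
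\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(1)]
We argue by induction on $\mu<\theta$, starting from closure under $\log$. Let $x\in\UU\cap\No(\theta)$. Its atomic representative is an initial segment of $x$. By induction, $L_\gamma x\in\No(\theta)$ for all $\gamma<\omega^\mu$. So $Lx\in\No(\theta)$ by Lemma \ref{lem:reduce}. If $\mu\geq\theta$, then $l(L\omega)=\omega^{3+\mu}\geq\theta$.
\end{proof}

\begin{lem}\label{lem:step}
Assume Theorem \ref{thm:max} for all strengths $1\leq\nu<\mu$. Let $\theta$ be a value of $\varphi_\mu$. Let $y\in\UU$ be such that $l(Ey')<\theta$ for all $y'<_sy$ in $\UU$.
\begin{enumerate}
\item If $Ey\notin\At_\mu$ and $l(y)<\theta$, then $l(Ey)<\theta$.
\item If $Ey\in\At_\mu$ and $[y]_\mu$ meets $\No(\theta)$, then $l(Ey)\leq\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The ordinal $\theta\geq\mu$ is fixed by all $\varphi_\nu$ with $\nu<\mu$. By the assumption and Theorem \ref{thm:closed}(1), $\No(\theta)$ is closed under $E_\gamma$ and $L_\gamma$ for all $\gamma<\omega^\mu$. Put $x=Ey$.

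(1) Let $\fa\neq x$ be the atomic representative of $x$. By \eqref{eq:trunc}, $L\fa<_sy$, so $l(\fa)<\theta$. Also $\omega<_sy$, so $\theta>l(E\omega)=\varphi_\mu(0)\geq\mu$. By Lemma \ref{lem:reduce}, some $L_\gamma x$ lies in $\No(\theta)$. Hence so does $x$.

(2) Suppose that $l(x)>\theta$, and let $c$ be the initial segment of $x$ of length $\theta$. Each element of $\No(\theta)$ compares with $c$ as it does with $x$.

Let $e<_sc$ be in $\UU$. Its $\approx_\mu$-class is the convex hull of the numbers $E_\gamma(rL_\gamma e)$, with $\gamma<\omega^\mu$ and $r\in\mathbb Q_{>0}$. These lie in $\No(\theta)$. The class does not contain the atomic number $x$, so it does not contain $c$. Thus $c\in\At_\mu$.

Likewise, $[y]_\mu$ is the convex hull of a subset of $\No(\theta)$. It lies below $x$, and so below $c$. By Lemma \ref{lem:star}, $Lc<_sy$. The hypothesis then gives $l(c)<\theta$, a contradiction.
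\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
\emph{Upper bound.} We use induction on $\mu$, and then on $\beta$. By \eqref{eq:veblen}, the function $M$ is strictly increasing and $M(\beta)>\beta$. Unless $\mu$ is a successor and $\xi=1$, the ordinal $M(\beta)$ is a value of $\varphi_\mu$, and Lemma \ref{lem:step} with $\theta=M(\beta)$ gives the bound.

So let $\mu=\nu+1$ and $l(y)=\tau+1$. Let $y_0$ be the initial segment of $y$ of length $\tau$, and put $\sigma=M(\tau)$.

Suppose that $y_0\in\PP$. Then $y=y_0\pm1$ and $Ey=E_{\omega^\nu}^{\pm1}c$, where $c=Ey_0\in\KK_\mu$ has length at most $\sigma$. Theorem \ref{thm:kappa}(3) and \eqref{eq:exp} give $l(Ey)\leq E_{\omega^\nu}(\sigma)$.

Suppose that $y_0\notin\PP$. Its purely infinite part then lies in $[y_0]_\mu\cap\No(\tau)$. So $\tau>\omega$ is a fixed point of $\varphi_\mu$, and $M(\beta')<\tau$ for $\omega\leq\beta'<\tau$. Apply Lemma \ref{lem:step} to $y_0$, with $\theta=\tau$ if $Ey_0$ is atomic, and with $\theta=\sigma$ if not. In both cases $l(Ey_0)<\sigma$. Applying the lemma to $y$ now gives $l(Ey)\leq\sigma$.

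\emph{Attainment.} Note that $\tau\in\KK_{\mu+1}$. If $\mu$ is a limit or $\xi=0$, then $E\beta=M(\beta)$ by Lemma \ref{lem:rays}. If $\mu$ is a successor and $\xi=1$, the same equality follows from (H1).

Let $\mu=\nu+1$ and $\xi\geq2$. Let $\zeta$ be least such that $\sigma=\varphi_\mu(\tau^*+\zeta)$ exceeds $\xi$. By \eqref{eq:veblen}, $\zeta\leq\xi$. By continuity, either $\zeta=0$ or $\zeta=\zeta'+1$. In the second case, the epsilon number $\varphi_\mu(\tau^*+\zeta')$ lies in $(\zeta',\xi]$. In both cases,
\[\omega\zeta+\xi=\zeta+\xi=\xi.\]
Put $y_*=\tau+\omega\zeta\in\PP$, so that $Ey_*=\sigma$ by Lemma \ref{lem:rays}. For $1\leq\eta\leq\xi$, set
\[y_\eta=y_*\cc\mi\cc\eta\pl,\qquad\fb_\eta=Ey_\eta.\]
By (G2), $y_*-1<y_\eta<y_*$, so $L_{\omega^\nu}\sigma<\fb_\eta<\sigma$.

We have $y_\eta\in\No(\sigma)$, so the inverses of the monomials of $y_\eta$ lie in the field $\No(\sigma)$. This field lies below the cone of $\sigma$, which contains $[\sigma]_\mu$ and hence all $L_\gamma\fb_\eta$ with $\gamma<\omega^\mu$. By (H4), $\fb_\eta\in\At_\mu$.

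By Lemma \ref{lem:star}, $L$ is an embedding of $\At_\mu\cap[\sigma]_\mu$. By Lemma \ref{lem:tree}, the $\fb_\eta$ increase strictly for both $<$ and $<_s$. So the ordinals $\fb_\eta^+$ increase strictly. By Lemma \ref{lem:bounded}(2), they are values of $\varphi_\mu$ above $\sigma$. Hence
\[l(\fb_\eta)\geq\varphi_\mu(\tau^*+\zeta+\eta).\]
Take $\eta=\xi$ if $\xi$ is infinite. Take $\eta=\xi-1$ if $\xi$ is finite, in which case $\zeta=0$. Then $l(y_\eta)=\beta$ and $l(Ey_\eta)\geq M(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(2) and (3)]
If $\varphi_\mu(\theta)=\theta$, closure follows from Theorem \ref{thm:max}. Otherwise $\tau<\theta<\tau'$ for some $\tau\in C_{\mu+1}$. The ordinals $E^n\tau=\pi_n$, for $n\geq1$, are cofinal in $\tau'$, so they eventually leave $\No(\theta)$. This proves (2).

By (2) and \cite{DE}, the closure in (3) holds exactly when $\theta$ is fixed by all $\varphi_\nu$ with $\nu<\theta$, that is, when $\theta$ is a value of $\varphi_\theta$. Since $\varphi_\theta(0)\geq\theta$, this means $\varphi_\theta(0)=\theta$.
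\end{proof}

\begin{thebibliography}{BvdH24}

\bibitem[Bag24]{Bag}
V.~Bagayoko, \emph{Sign sequences of log-atomic numbers}, arXiv:2402.15800, 2024.

\bibitem[BvdH23]{BH}
V.~Bagayoko and J.~van der Hoeven, \emph{The hyperserial field of surreal numbers}, arXiv:2310.14873, 2023.

\bibitem[BvdH24]{Sub}
V.~Bagayoko and J.~van der Hoeven, \emph{Surreal substructures}, Fund. Math. (2024); arXiv:2305.02001.

\bibitem[BM18]{BM}
A.~Berarducci and V.~Mantova, \emph{Surreal numbers, derivations and transseries}, J. Eur. Math. Soc. \textbf{20} (2018), 339--390.

\bibitem[Ber26]{Ber}
A.~Berenbeim, \emph{Foundations for the analysis of surreal-valued genetic functions}, arXiv:2612.47249, 2026.

\bibitem[vdDE01]{DE}
L.~van den Dries and P.~Ehrlich, \emph{Fields of surreal numbers and exponentiation}, Fund. Math. \textbf{167} (2001), 173--188; erratum, \textbf{168} (2001), 295--297.

\bibitem[Gon86]{Gon}
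H.~Gonshor, \emph{An introduction to the theory of surreal numbers}, London Math. Soc. Lecture Note Series, vol.~110, Cambridge University Press, 1986.

\bibitem[KM15]{KM}
S.~Kuhlmann and M.~Matusinski, \emph{The exponential-logarithmic equivalence classes of surreal numbers}, Order \textbf{32} (2015), 53--68. Numbering as in arXiv:1203.4538.

\end{thebibliography}
\end{document}
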